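# Adsorption of a collapsed polymer chain on a surface: Critical exponents and multicritical point under poor solvent conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adsorption of a self-attracting, self-avoiding chain grafted to a flat surface in three dimensions is treated analytically for poor solvents, where simulations have not determined the critical behavior. Near the theta point, the surface two-body coupling flows to a universal multiple of the square root of the bulk three-body coupling. The value of this multiple implies that the globule adsorbs continuously, by spreading into a thick film whose thickness is set by a universal fluctuation-induced repulsion. The order parameter then vanishes as $(T_a-T)^{1/2}$, the number of contacts at $T_a$ has exponent $\phi=4/5$, and the shift exponent is $1/\delta=2/5$, with logarithmic factors that are also obtained. These exponents are independent of the solvent parameter but differ from each other. Five transition lines are found to meet at one multicritical point, with a universal amplitude ratio. The derivations are asymptotic expansions within the standard field theory of polymers, not mathematical proofs for the lattice model.

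## I. INTRODUCTION

A long flexible chain near an attractive wall is desorbed at high temperature and adsorbed below a temperature $T_a$ [1]. If $N_s$ of its $N$ monomers touch the wall, the order parameter is $n_s=N_s/N$. Two exponents describe finite chains,

$$
\langle N_s\rangle_{T_a}\sim N^{\phi},\qquad |T_N-T_a|\sim N^{-1/\delta},\tag{1}
$$

where $T_N$ is the apparent transition temperature at length $N$.

For good solvents the estimates now agree. Grassberger obtained $\phi=0.484(2)$ [2], and Klushin et al. $\phi=0.483(3)$ [3]. Martins, Plascak and Bachmann [4] varied the solvent quality. They reported solvent-dependent exponents with $\phi\neq1/\delta$, values near $\phi=0.2$ in poor solvents, and indications of a multicritical point. They left open how many such points exist and whether first-order lines end there.

Bradly, Owczarek and Prellberg found $\phi=1/\delta=0.484(4)$ and no evidence of nonuniversality in good solvents [5]. They later concluded that the poor-solvent data of Ref. [4] trace the collapse transition, and located the adsorption line of the globule with $N\le1024$ [6]. They could not decide whether $\phi$ on that line is $2/3$, $1$, or an intermediate value. The end point of the boundary between attached and detached globules [7] also remained uncertain.

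On the analytical side, Johner and Joanny [8] treated adsorption in a poor solvent as wetting, using Cahn's theory [9]. In such mean-field treatments the order of the wetting transition depends on the monomer interaction at the surface, which is a free parameter [10].

In the present work this parameter is fixed by the renormalization group, and the fluctuations of the adsorbed film are included. Three known ingredients are used:

- the surface flow at a tricritical point, due to Diehl and Eisenriegler [11];
- the long-range force in dense polymer films, due to Obukhov and Semenov [12];
- the theory of liquid "pancakes" of Joanny and de Gennes [13].

Combining them determines the order of the transition, its exponents and the structure of the multicritical point. To our knowledge these results are new.

Section II defines the model and Sec. III gives the field-theoretical background. Finite-size scaling is developed in Sec. IV. Section V contains the results and Sec. VI states their limitations.

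## II. INTERACTING SELF-AVOIDING WALK ON THE SIMPLE CUBIC LATTICE

The model is that of Ref. [4]. A self-avoiding chain is grafted to an impenetrable plane and has energy $-(N_s+sN_m)$, where $N_m$ counts nonbonded nearest-neighbor pairs and $s$ is the solvent parameter. With $k_B=1$,

$$
Z_N=\sum_{\rm chains}e^{\alpha N_s+\beta N_m},\qquad \alpha=1/T,\quad\beta=s/T.\tag{2}
$$

The bulk chain collapses at $e^{\beta_\theta}\approx1.31$ [14], and "poor solvent" means $\beta>\beta_\theta$. The good-solvent adsorption line reaches the collapse line at a point $(\alpha_\theta,\beta_\theta)$, for which $s_\theta=\beta_\theta/\alpha_\theta\approx1$ [6].

The phases are desorbed extended (DE), adsorbed extended (AE), desorbed collapsed (DC), surface-attached globule (SAG) and adsorbed collapsed (AC). In the SAG phase $N_s\sim N^{2/3}$. All free energies below are in units of $T$.

## III. FIELD-THEORETICAL BACKGROUND

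Long chains near the theta point are described by an $n$-component field $\psi$, with $n\to0$ [15], and the Hamiltonian

$$
\mathcal H=\int_{z>0}\Big[\tfrac12(\nabla\psi)^2+U\Big]+\int_{z=0}U_s,\tag{3}
$$

$$
U=\tfrac t2\psi^2+\tfrac v4\psi^4+\tfrac w6\psi^6,\qquad U_s=\tfrac c2\psi^2+\tfrac u4\psi^4 .
$$

Here $\psi^2$ is proportional to the monomer density, $t$ is conjugate to $N$, $v\propto\beta_\theta-\beta$, and $c$ decreases with $\alpha$.

We make the usual assumption that $(\alpha_\theta,\beta_\theta)$ lies in the domain of attraction of the special tricritical point of this theory [11]. Simulations of adsorbing theta chains support it [16].

### A. Running couplings

Let the couplings be evaluated at the length $e^{\ell}$, without rescaling, and let a dot denote $d/d\ell$. The known bulk flow at $n=0$ gives [17]

$$
w\simeq\frac{2\pi^2}{11\ell},\qquad v\propto(\beta_\theta-\beta)\,\ell^{-4/11}.\tag{4}
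$$

Since a numerical coefficient will be decisive, we rederive the surface flow of Ref. [11] in our normalization. The free propagator is $G=(1/r+1/\bar r)/4\pi$, where $\bar r$ is the distance to the image point. Two one-loop terms are logarithmic:

- The image term $1/8\pi z$ in $\frac12\int G\,{\rm tr}\,U''$ contributes $(\ell/16\pi)\,{\rm tr}\,U''$ per unit area.
- On the wall $G=1/2\pi r$, so $-\frac14\int G^2\,{\rm tr}(U_s'')^2$ contributes $-(\ell/8\pi)\,{\rm tr}(U_s'')^2$.

The traces are

$$
{\rm tr}\,U''=nt+(n+2)v\psi^2+(n+4)w\psi^4,
$$

$$
{\rm tr}(U_s'')^2=nc^2+2(n+2)cu\psi^2+(n+8)u^2\psi^4 .
$$

Comparing powers of $\psi$ at $n=0$ gives

$$
\dot u=\frac{w-4u^2}{\pi},\qquad \dot c=\frac{v-4uc}{4\pi}.\tag{5}
$$

With $u\sim w^{1/2}$ and $c\sim v/w^{1/2}$, each further loop adds a factor $w^{1/2}$.

Define $\lambda=u\sqrt{3/w}$. Then

$$
\dot\lambda=\frac{\sqrt{3w}}{\pi}\Big(1-\frac43\lambda^2\Big)+O(w).
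$$

Because $\int\sqrt w\,d\ell$ diverges, $\lambda$ reaches its stable fixed point:

$$
\lambda=\frac{\sqrt3}{2}+O(\ell^{-1/2}),\qquad u\simeq\frac{\pi}{\sqrt{22\,\ell}}.\tag{6}
$$

The equation for $c$ is linear. Its homogeneous solution is $\exp(-\int u\,d\ell/\pi)$, and $v/4u$ varies slowly on the corresponding scale. Hence

$$
c=\frac{v}{4u}\big[1+O(\ell^{-1/2})\big]-\Delta\,e^{-\sqrt{2\ell/11}+O(\ln\ell)},\tag{7}
$$

where $\Delta$ is $\alpha-\alpha_\theta$ plus a constant multiple of $\beta-\beta_\theta$.

### B. Free energy of a thick film

For $\beta>\beta_\theta$ a polymer liquid coexists with pure solvent. Let $\rho$ be its density, $\xi$ the interface width and $\sigma$ the interfacial tension. The bare wall has zero free energy, so the spreading coefficient is $S=-\sigma-\sigma_{wl}$, with $\sigma_{wl}$ the wall-liquid tension. Its derivative $\rho_s=\partial S/\partial\alpha$ is the number of contacts per unit wetted area.

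In the liquid $\psi\ne0$, and there are $n-1$ massless Goldstone modes. Neither the wall nor the solvent breaks the $O(n)$ symmetry. A mode of wave number $q$ is therefore reflected at both faces of a film with amplitude $1+O(q\xi)$. For thickness $L\gg\xi$ these modes contribute, per unit area [18],

$$
\frac{n-1}{2}\int\frac{d^2q}{(2\pi)^2}\ln\big(1-e^{-2qL}\big)=-(n-1)\frac{\zeta(3)}{16\pi L^2}.
$$

At $n=0$ this is the repulsion found in Ref. [12]. The film free energy per unit area is thus

$$
W(L)=\frac{A}{L^2}-S,\qquad A=\frac{\zeta(3)}{16\pi}\approx0.0239 .\tag{8}
$$

The omitted terms are smaller at large $L$:

- Corrections to the reflection amplitude and interactions between modes are of order $L^{-3}$, up to logarithms. For $n<2$ the interactions also weaken on lateral scales beyond $L$ [19].
- The massive mode gives exponentially small terms.
- Capillary waves add $\frac12W''\langle\delta L^2\rangle\sim L^{-4}\ln L$.
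- A varying thickness adds terms $(\nabla L)^2/L^2$, up to logarithms. These are negligible beside $\sigma(\nabla L)^2$.

## IV. FINITE-SIZE SCALING OF THE THERMODYNAMIC FUNCTIONS

### A. Extended chain

For a coil, the singular part of $\ln Z_N$ is a function of $(T-T_a)N^{1/\delta}$ alone. Differentiating it gives $\phi=1/\delta$ [5]. The argument requires this singular part to be of order one in the critical region, which fails for a globule.

### B. Collapsed chain

Suppose that the liquid-solvent interface is rough, and that every film of finite thickness has positive free energy when $S=0$. Both conditions are verified in Sec. V A. Near $S=0$ the chain is then a flat droplet of volume $V=N/\rho$, with

$$
F[L]=\int d^2r\,\Big[\frac\sigma2(\nabla L)^2+\frac A{L^2}-S\Big],\qquad\int L\,d^2r=V.\tag{9}
$$

The integrals run over the wetted region, and $L$ is cut off below at $\xi$. Symmetric rearrangement lowers the gradient term and preserves the others, so the optimal profile is axisymmetric and decreasing.

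The natural scales are

$$
L_0=(AV/\sigma)^{1/5},\qquad R_0=(V/L_0)^{1/2},\qquad F_0=\sigma L_0^2=\sqrt{\sigma A}\,R_0 .\tag{10}
$$

Since $F_0\sim N^{2/5}\gg1$, the saddle point dominates. Grafting and the chain ends contribute only prefactors. We write

$$
S=\frac{A}{L_0^2}\,x,\qquad \Lambda=\ln\frac{L_0}{\xi}\simeq\frac15\ln N,
$$

and consider $|x|=O(\Lambda^{4/5})$.

Let $R=rR_0$ be the radius at which $L$ falls to $L_1=L_0/\Lambda$. In the rim outside this radius $A/L^2\gg|S|$, so a wide thin foot is never favorable. There,

$$
\frac\sigma2L'^2+\frac A{L^2}\ge\sqrt{2\sigma A}\,\frac{|L'|}{L},
$$

with equality when $L|L'|=\sqrt{2A/\sigma}$. The optimal rim has width of order $R_0/\Lambda^2$. Its cost per unit length is

$$
\tau=\sqrt{2\sigma A}\,\big[\Lambda+O(\ln\Lambda)\big],\tag{11}
$$

the logarithmic line tension known for $L^{-2}$ potentials [20].

Inside the rim, the gradient term is at least $4\sigma V^2/\pi R^4$ to leading order, the value for a parabolic cap. By convexity, the repulsion is at least $\pi^3AR^6/V^2$, the value for a flat film. Adding the contributions gives

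$$
\frac{F}{F_0}=2\sqrt2\,\pi\Lambda r+\frac4{\pi r^4}+\pi^3r^6-\pi xr^2 .\tag{12}
$$

This lower bound is also attained to leading order. For $r\lesssim1$, join a parabolic cap to the rim solution where their slopes agree. For $r\gg1$, continue the rim solution up to the thickness of a flat film. In both cases the rim ends at $L_0$ times a power of $\Lambda$, and the excess over Eq. (12) is $O(r\ln\Lambda)$.

Finally, differentiation with respect to $\alpha$ gives, at leading order,

$$
\langle N_s\rangle=\pi\rho_s\langle R^2\rangle .\tag{13}
$$

## V. RESULTS

### A. Solvent conditions close to the theta point

For $v<0$, write

$$
U=\frac w6\psi^2\big[(\psi^2-\psi_b^2)^2+\mu\psi_b^4\big],\qquad\psi_b^2=\frac{3|v|}{4w}.
$$

Bulk coexistence is at $\mu=0$, where

$$
\xi^{-1}=\psi_b^2\sqrt{w/3},\qquad\sigma=\frac{\psi_b^2}{4\xi}.\tag{14}
$$

We stop the flow at $\ell=\ln\xi\simeq-\ln(\beta-\beta_\theta)$. The remaining loop parameter is $1/\sigma\xi^2=4\sqrt{w/3}$, which tends to zero. Minimizing Eq. (3) with the running couplings is therefore asymptotically exact. Also $\sigma\to0$ in lattice units, so the interface is rough.

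Put $h=-c\xi$, and let $y=\psi(0)^2/\psi_b^2$. Then $U_s=\sigma(\lambda y^2-2hy)$. The inequality $\frac12\psi'^2+U\ge|\psi'|\sqrt{2U}$ gives the least free energy per unit area of a film with given $y$:

$$
\Omega=2\sigma y\,[H(y,\mu)-h],\qquad
H(y,\mu)=\frac{\lambda y}2+\int_0^1\!\sqrt{(1-yp)^2+\mu}\;dp .\tag{15}
$$

An infinite adsorbed chain coexists with the bare wall, whose free energy is zero. Its value of $\mu$ is thus fixed by

$$
h=\min_{y\ge0}H(y,\mu).\tag{16}
$$

The right side increases with $\mu$, and adsorption sets in at $\mu=0$. There,

$$
H(y,0)=
\begin{cases}
1-\tfrac12(1-\lambda)y,& y\le1,\\[2pt]
\tfrac12(1+\lambda)y-1+1/y,& y\ge1 .
\end{cases}\tag{17}
$$

The adsorbed amount is proportional to $\int_0^y[(1-p)^2+\mu]^{-1/2}dp$. As $\mu\to0$ it diverges if $y\ge1$. There are consequently two possibilities.

- If $\lambda>1$, the minimum of Eq. (17) is at $y=0$. The globule turns directly into a dilute layer of thickness $\xi$, and $n_s$ jumps.
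- If $\lambda<1$, the minimum is at $y=\sqrt{2/(1+\lambda)}>1$. The film at threshold is infinitely thick, and $n_s$ is continuous.

Equation (6) selects the second possibility. Adsorption occurs at

$$
h_a=\sqrt{2(1+\lambda)}-1=\sqrt{2+\sqrt3}-1\approx0.932 .\tag{18}
$$

At $h=h_a$ every film of finite thickness has $\Omega>0$, since the minimum of $H$ is unique and is reached only at infinite thickness. Loop corrections do not change this. For $L\sim\xi$ they are of relative order $w^{1/2}$, and for $L\gg\xi$ their leading term is the positive $A/L^2$. This verifies the conditions of Sec. IV B.

For $\mu>0$, $H$ is strictly convex in $y$. Its minimizer is unique and varies continuously, so there is no first-order transition within the adsorbed phase. The minimizer reaches $y=0$ when

$$
\partial_yH(0,\mu)=\tfrac12\big[\lambda-(1+\mu)^{-1/2}\big]=0 .
$$

Since $H(0,\mu)=\sqrt{1+\mu}$, the film becomes dilute at

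$$
h_e=1/\lambda=2/\sqrt3\approx1.155 .\tag{19}
$$

This is the two-dimensional collapse, AC to AE. Two-dimensional fluctuations modify its exponents within a window of $h$ that shrinks with $w$.

For $h<h_a$ the chain is a globule, with

$$
\sigma_{wl}=\sigma\min_{y\ge0}\big[\lambda y^2-2hy+(1-y)^2\big].
$$

Young's law gives its contact angle $\vartheta$:

$$
\cos\vartheta=1+\frac S\sigma=\frac{(1+h)^2}{1+\lambda}-1,\qquad -1\le h\le h_a .\tag{20}
$$

Thus $S=0$ at $h_a$, and the globule detaches continuously at $h_d=-1$.

### B. Critical exponents for poor solvents

We now fix the solvent conditions and let $N\to\infty$. At fixed $s$ we have $S\simeq b(T_a-T)$, with $b>0$ (see Sec. V C).

*Infinite chain.* For $S>0$ the free energy per unit volume is $W(L)/L$. It is minimal at $L=\sqrt{3A/S}$, which is the pancake law of Ref. [13] with a universal coefficient. Hence

$$
SL^2=\frac{3\zeta(3)}{16\pi},\qquad
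\langle n_s\rangle=\frac{\rho_s}{\rho L}=\frac{\rho_s}{\rho}\sqrt{\frac{S}{3A}}\propto(T_a-T)^{1/2}.\tag{21}
$$

The singular free energy per monomer is $-2S/3\rho L\propto-(T_a-T)^{3/2}$. The specific heat therefore diverges as $(T_a-T)^{-1/2}$ on the adsorbed side.

*Finite chain at $T_a$.* For $x=0$, the first two terms of Eq. (12) balance at

$$
r_c=\Big(\frac{4\sqrt2}{\pi^2\Lambda}\Big)^{1/5}.\tag{22}
$$

The third term is smaller by a factor $\Lambda^{-2}$. With $R_c=r_cR_0$, Eq. (13) gives

$$
\langle N_s\rangle_{T_a}\simeq\pi\rho_s\Big(\frac{8\sigma V^2}{\pi^2\tau}\Big)^{2/5}\propto N^{4/5}(\ln N)^{-2/5}.\tag{23}
$$

Thus $\phi=4/5$. The corresponding correction to the extensive part of $\ln Z_N$ is

$$
-\tfrac52\pi\tau R_c\propto-N^{2/5}(\ln N)^{4/5}.
$$

For small fixed $S<0$, balancing the second and fourth terms instead gives $\langle N_s\rangle\propto|S|^{-1/3}N^{2/3}$, the SAG behavior.

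Differentiating the minimum condition at $x=0$ gives $d\ln R/dS=R_c/5\tau$. The quantity $\Gamma=-d\ln\langle n_s\rangle/dT$ used in Ref. [4] therefore obeys

$$
\Gamma(T_a)\simeq\frac{2bR_c}{5\tau}\propto N^{2/5}(\ln N)^{-6/5}.\tag{24}
$$

*Shift of the transition.* For $x\sim\Lambda^{4/5}$, Eq. (12) has a second minimum at $r\sim\Lambda^{1/5}$, which describes a flat pancake. That a positive line tension can make a finite droplet bistable was noted by Widom [21].

The terms of Eq. (12) at this minimum are of order $\Lambda^{6/5}$, except for the negligible second term. The cap has free energy only of order $\Lambda^{4/5}$. To leading order, the two states coexist when $F=\partial_rF=0$ for the pancake. These two equations give

$$
r_p=\Big(\frac{\Lambda}{\sqrt2\,\pi^2}\Big)^{1/5},\qquad x_N=\frac{5\Lambda}{\sqrt2\,r_p}.\tag{25}
$$

With $R_p=r_pR_0$, this means $S_N=5\tau/2R_p$, or

$$
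T_a-T_N\simeq\frac5{2b}\Big(\frac{2\pi^2A\,\tau^4}{V^2}\Big)^{1/5}\propto N^{-2/5}(\ln N)^{4/5}.\tag{26}
$$

The relative correction is $O(\Lambda^{-2/5})$. Thus $1/\delta=2/5$, in agreement with Eq. (24).

At $T_N$ the two states are separated by a barrier of order $F_0\Lambda^{6/5}$. Their contact numbers are in the universal ratio $(R_p/R_c)^2\simeq(\Lambda^2/8)^{2/5}$. Close to $T_N$,

$$
\langle N_s\rangle=\pi\rho_s\frac{R_c^2+R_p^2e^X}{1+e^X},\qquad X=\pi(R_p^2-R_c^2)(S-S_N).
$$

The maximum of $\partial_X\ln\langle N_s\rangle$ is $(R_p-R_c)/(R_p+R_c)$. Consequently,

$$
\Gamma_{\max}\simeq\pi bR_p^2\propto N^{4/5}(\ln N)^{2/5}.\tag{27}
$$

The distribution of $N_s$ at $T_N$ is thus bimodal for very long chains. The jump in $n_s$ nevertheless vanishes as $N\to\infty$, consistently with Eq. (21).

**TABLE I.** Exponents of the adsorption transition, omitting logarithmic factors. According to Ref. [6], the second row was measured on the collapse line.

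| Conditions | $\phi$ | $1/\delta$ |
|---|---|---|
| Good solvent [5] | 0.484(4) | 0.484(4) |
| $s=3$ [4] | 0.205(2) | 0.232(7) |
| Poor solvent [6] | undetermined, from 2/3 to 1 | not determined |
| Poor solvent, present work | 4/5 | 2/5 |

### C. Discussion of the phase diagram and critical behavior

Equation (14) gives $-v\xi/4u=1/\lambda=h_e$. Inserting this in Eq. (7), and using Eq. (4), yields

$$
h=h_e+\frac{\alpha-\alpha_\theta}{K}+O(\ell^{-1/2}),\qquad
K=(\beta-\beta_\theta)\,e^{\sqrt{2\ell/11}+O(\ln\ell)}.\tag{28}
$$

The three boundaries on the poor-solvent side are therefore

$$
\begin{aligned}
\text{DC–SAG:}&\quad\alpha_\theta-\alpha_d\simeq(h_e+1)K,\\
\text{SAG–AC:}&\quad\alpha_\theta-\alpha_a\simeq(h_e-h_a)K,\\
\text{AC–AE:}&\quad\alpha_\theta-\alpha_e=o(K).
\end{aligned}\tag{29}
$$

Since $K\to0$, all three end at $(\alpha_\theta,\beta_\theta)$. Together with the bulk collapse line and the good-solvent adsorption line, five lines meet at this point. None of them carries a jump of $n_s$. In this neighborhood the attached globule borders the AC phase, rather than the AE phase as sketched in Ref. [6].

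Because $K/(\beta-\beta_\theta)$ diverges, the first two lines are tangent to the collapse line. Their distances from $\alpha_\theta$ have the universal ratio

$$
\lim_{\beta\to\beta_\theta^+}\frac{\alpha_\theta-\alpha_a}{\alpha_\theta-\alpha_d}
=\frac{h_e-h_a}{h_e+1}=1-\sqrt{6-3\sqrt3}\approx0.103 .\tag{30}
$$

On cooling at fixed $s$ slightly above $s_\theta$, the variable $h$ increases from $-\infty$ toward $h_e$. The chain passes through the DE, DC, SAG and AC phases in that order. It crosses the adsorption line transversally, as assumed in Sec. V B.

The exponents in Table I contain no solvent-dependent quantity, so the critical behavior is universal along this line. The equality $\phi=1/\delta$, however, is replaced by $\phi=2/\delta$. The reason is that the singular part of $\ln Z_N$ grows as $N^{2/5}$ instead of remaining of order one. The relation of Ref. [5] for the order-parameter exponent still holds: $(1-\phi)\delta=1/2$, as in Eq. (21).

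Two standard estimators are misleading here. By Eq. (27), the growth of $\Gamma_{\max}$ does not measure the shift exponent. Also, the distribution of $N_s$ at $T_a$ is sharply peaked. The Binder cumulant therefore tends to $2/3$ at $T_a$, as it does in both neighboring phases, and has no nontrivial crossing value there.

## VI. ADDITIONAL COMMENTS AND CONCLUDING REMARKS

The adsorption of a globule has been found to form its own universality class, with order-parameter exponent $1/2$, $\phi=4/5$ and $1/\delta=2/5$. This answers the question about $\phi$ left open in Ref. [6]. The structure of the multicritical point, left open in Refs. [4,6], is given by Eqs. (29) and (30).

These conclusions rest on the field-theoretical description assumed in Sec. III. Within it, the approximations are controlled by the small parameters $|\ln(\beta-\beta_\theta)|^{-1/2}$, $\xi/L$ and $1/\ln N$. No simulations were performed.

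The derivation covers an interval of poor solvents adjoining the theta point, whose length it does not determine. The exponents remain valid further along the line, with $\sigma$ read as the interface stiffness, as long as the two conditions of Sec. IV B hold. If a thin film overtakes the thick one, the transition becomes first order. If the interface becomes faceted, layering such as that seen in Ref. [22] must be considered. These regimes are not treated here.

Existing simulations are far from the asymptotic regime, since the thickness grows only as $N^{1/5}$ and the two minima separate only for $\Lambda^2\gg8$. A more accessible test is the parameter-free relation $SL^2=3\zeta(3)/16\pi$, which could be examined in laterally periodic films of a single long chain.

## REFERENCES

[1] E. Eisenriegler, K. Kremer, and K. Binder, J. Chem. Phys. **77**, 6296 (1982).

[2] P. Grassberger, J. Phys. A **38**, 323 (2005).

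[3] L. I. Klushin, A. A. Polotsky, H.-P. Hsu, D. A. Markelov, K. Binder, and A. M. Skvortsov, Phys. Rev. E **87**, 022604 (2013).

[4] P. H. L. Martins, J. A. Plascak, and M. Bachmann, J. Chem. Phys. **148**, 204901 (2018); arXiv:1805.11459.

[5] C. J. Bradly, A. L. Owczarek, and T. Prellberg, Phys. Rev. E **97**, 022503 (2018); **98**, 062141 (2018).

[6] C. J. Bradly, A. L. Owczarek, and T. Prellberg, Phys. Rev. E **99**, 062113 (2019).

[7] Y. Singh, D. Giri, and S. Kumar, J. Phys. A **34**, L67 (2001); R. Rajesh, D. Dhar, D. Giri, S. Kumar, and Y. Singh, Phys. Rev. E **65**, 056124 (2002); A. L. Owczarek, A. Rechnitzer, J. Krawczyk, and T. Prellberg, J. Phys. A **40**, 13257 (2007).

[8] A. Johner and J.-F. Joanny, J. Phys. II France **1**, 181 (1991).

[9] J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977).

[10] A. I. Dolinnyi, Colloid J. **63**, 687 (2001).

[11] H. W. Diehl and E. Eisenriegler, Europhys. Lett. **4**, 709 (1987); E. Eisenriegler and H. W. Diehl, Phys. Rev. B **37**, 5257 (1988).

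[12] S. P. Obukhov and A. N. Semenov, Phys. Rev. Lett. **95**, 038305 (2005).

[13] J.-F. Joanny and P. G. de Gennes, C. R. Acad. Sci. Paris, Ser. II **299**, 279 (1984); P. G. de Gennes, Rev. Mod. Phys. **57**, 827 (1985).

[14] P. Grassberger, Phys. Rev. E **56**, 3682 (1997).

[15] P. G. de Gennes, J. Physique Lett. **36**, 55 (1975).

[16] F. van Dieren and K. Kremer, Europhys. Lett. **4**, 569 (1987).

[17] B. Duplantier, J. Phys. France **43**, 991 (1982).

[18] H. Li and M. Kardar, Phys. Rev. Lett. **67**, 3275 (1991).

[19] J. L. Jacobsen, N. Read, and H. Saleur, Phys. Rev. Lett. **90**, 090601 (2003).

[20] J. O. Indekeu, Physica A **183**, 439 (1992).

[21] B. Widom, J. Phys. Chem. **99**, 2803 (1995).

[22] J. Krawczyk, A. L. Owczarek, T. Prellberg, and A. Rechnitzer, Europhys. Lett. **70**, 726 (2005).
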